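\documentclass[11pt, leqno, oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{esint}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{claim}[equation]{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\pom}{\partial\Omega}
\newcommand{\psh}{\partial^\sharp\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
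\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\Di}{\operatorname{D}}
\newcommand{\n}[1]{\mathscr{#1}}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Nt}{\widetilde{\mathcal N}}
\newcommand{\Np}{{\bf N}_{2,p}}
\newcommand{\Cp}{{\bf C}_{2,p}}
\newcommand{\one}{{\bf 1}}

\allowdisplaybreaks
\setlist{nosep}

\begin{document}

\title[The boundary of the Poisson problem]{The boundary of the Poisson problem is the two-sided Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^{n+1}$ be a bounded open set with Ahlfors regular boundary, and let $L=-\dv A\nabla$ be elliptic with real bounded measurable coefficients. Mourgoglou and Poggi proved that if $\Omega$ satisfies the corkscrew condition and the $L^p$ Dirichlet problem is solvable, then its solutions are weak-$*$ limits of solutions to the Poisson problem with zero boundary values and with data bounded in the Carleson space $\Cp$. We remove both hypotheses, include the endpoint $p=\infty$, and characterize all such limits.

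Under the hypotheses of Mourgoglou and Poggi, we then show that these limits, modulo solutions to the Poisson problem, form a copy of
\[
L^p(\pom)\oplus L^p(\Sigma),
\]
where $\Sigma$ is the set of points at which $\pom$ has a tangent plane with $\Omega$ on both sides. Thus the Dirichlet problem is the whole boundary of the Poisson problem if and only if $\m H^n(\Sigma)=0$. The main step is a two-sided Fatou theorem that requires no connectivity of $\Omega$ and no regularity of $A$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec.intro}

Boundary value problems for an elliptic operator $L=-\dv A\nabla$ with real bounded measurable coefficients can be posed in $L^p$ on open sets $\Omega\subset\R^{n+1}$ about which one knows little more than the Ahlfors regularity of the boundary. Two such problems concern us here. One is the Dirichlet problem
\begin{equation}\label{eq.dirichlet}
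(\Di^L_p)\qquad\left\{\begin{aligned}Lu&=0\quad&&\text{in }\Omega,\\u&=g\quad&&\text{on }\pom,\\ \Vert u\Vert_{\Np}&\lesssim\Vert g\Vert_{L^p(\pom)},&&\end{aligned}\right.
\end{equation}
where $\Np$ is the space of functions whose modified non-tangential maximal function lies in $L^p(\pom)$. The other is the Poisson-Dirichlet problem
\begin{equation}\label{eq.poisson}
(\operatorname{PD}^L_p)\qquad\left\{\begin{aligned}Lw&=-\dv F\quad&&\text{in }\Omega,\\ w&=0\quad&&\text{on }\pom,\\ \Vert w\Vert_{\Np}&\lesssim\Vert F\Vert_{\Cp},&&\end{aligned}\right.
\end{equation}
whose data lie in a Carleson space. Mourgoglou, Poggi and Tolsa \cite{mpt} proved that, under the corkscrew condition, one problem is solvable if and only if the other is. See \cite{mz,bmp,mando} for related results in other settings.

Mourgoglou and Poggi \cite[Theorem 1.3]{mp} found a link between individual solutions. Suppose that $n\geq2$, that $\Omega$ is bounded and satisfies the corkscrew condition, that $1<p<\infty$, and that $(\Di_p^L)$ is solvable. They showed that each solution of \eqref{eq.dirichlet} is a weak-$*$ limit in $\Np$ of solutions of \eqref{eq.poisson} whose data $F_j$ satisfy $\Vert F_j\Vert_{\Cp}\lesssim\Vert g\Vert_{L^p}$. In their terminology, the solution space $\n D_p$ of \eqref{eq.dirichlet} lies on the boundary of the solution space $\n P_p$ of \eqref{eq.poisson} \cite[Corollary 1.12]{mp}. With Ulmer \cite{mpu}, they have since proved analogues for the Neumann problem and ruled one out for the Regularity problem.

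Three questions arise. Does the approximation of one solution really require the solvability of the whole problem? Is there a version for continuous or bounded data? Is $\n D_p$ \emph{all} of the boundary of $\n P_p$? We answer the three of them.

The notation is explained in Section \ref{sec.prelim}. We write $\n H_p$ for the space of all weak solutions of $Lu=0$ that belong to $\Np$, with no boundary condition imposed, and $u^*$ for the non-tangential upper limit of the local averages of $|u|$.

\begin{theorem}[Approximation without solvability]\label{thm.approx}
Let $\Omega\subset\R^{n+1}$, $n\geq1$, be a bounded open set with $n$-Ahlfors regular boundary, let $A$ be a real matrix satisfying \eqref{eq.elliptic}, and let $p\in(1,\infty]$. For each $u\in\n H_p$ there are $F_j\in C_c^\infty(\Omega)^{n+1}$, supported within distance $2^{-j}$ of $\pom$, such that the solutions $w_j\in W_0^{1,2}(\Omega)$ of $Lw_j=-\dv F_j$ have the following properties.
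\begin{enumerate}[(i)]
\item\label{it.a1} With $C$ depending only on $n$, $p$, ellipticity and the Ahlfors regularity constant,
\[
\Vert F_j\Vert_{\Cp}+\Vert w_j\Vert_{\Np}\leq C\Vert u\Vert_{\Np},\qquad\text{and}\qquad\limsup_{j\to\infty}\Vert F_j\Vert_{\Cp}\leq C\Vert u^*\Vert_{L^p(\pom)}\ \text{ if }p<\infty.
\]
\item\label{it.a2} $w_j\to u$ in $W^{1,2}_{\loc}(\Omega)$, in $C^\alpha_{\loc}(\Omega)$ for some $\alpha\in(0,1)$, and weak-$*$ in $\Np$. For $p<\infty$, the convergence holds in the norm of $\Np$ if $u^*=0$ a.e., and otherwise it fails even in the weak topology.
\end{enumerate}
Moreover, the possible limits are characterized as follows.
\begin{enumerate}[(i),start=3]
\item\label{it.a3} A function $u\in\Np$ is the weak-$*$ limit of solutions $w_j\in W_0^{1,2}(\Omega)$ of $Lw_j=-\dv F_j$, for some $F_j\in C_c^\infty(\Omega)^{n+1}$ with $\sup_j(\Vert F_j\Vert_{\Cp}+\Vert w_j\Vert_{\Np})<\infty$, if and only if $u\in W^{1,2}_{\loc}(\Omega)$ and $Lu=-\dv F$ for some $F\in\Cp$. If the supports of the $F_j$ leave every compact subset of $\Omega$, then $u\in\n H_p$.
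\end{enumerate}
\end{theorem}

Theorem \ref{thm.approx} is proved in Section \ref{sec.approx}. In the setting of \cite{mp} one has $u^*=|g|$ a.e., so the theorem of that paper follows after discarding finitely many $F_j$. The new statement applies even if elliptic measure is singular with respect to surface measure. It also applies to every bounded solution. For continuous data, the authors of \cite[Section 1.1]{mp} point out that $C(\overline\Omega)$ has no weak-$*$ topology, and they doubt that a uniform bound on the $F_j$ is available. The case $p=\infty$ shows that the bound holds, and that convergence holds in the weak-$*$ topology of the larger space ${\bf N}_{2,\infty}$.

The proof uses no Varopoulos extension. Before a final smoothing, $w_j$ is $u$ times a cutoff function and $F_j$ depends linearly on $u$. The point is to choose the right $F_j$ among the many fields with the required divergence. This step also works for complex systems and for $0<p\leq1$; see Remark \ref{rm.systems}.

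The third question asks whether $\n H_p=\n D_p$ when $(\Di^L_p)$ is solvable. In general the answer is no. If $L=-\Delta$ and $\Omega$ is a ball with its equatorial hyperplane removed, then $\operatorname{sgn}x_{n+1}$ lies in $\n H_p$, but it has two boundary values at each point of the equatorial disc. Our second result says that this is the only obstruction, for every operator. Let $\delta(x):=\dist(x,\R^{n+1}\setminus\Omega)$. We call $\xi\in\pom$ \emph{two-sided} if there is a unit vector $\nu$ such that
\begin{equation}\label{eq.twosided}
\delta(x)=|(x-\xi)\cdot\nu|+o(|x-\xi|)\qquad\text{as }x\to\xi\text{ in }\R^{n+1}.
\end{equation}
Let $\Sigma$ be the set of two-sided points, and let $\psh$ be $\pom$ with each point of $\Sigma$ counted twice, once for each side. A function has a \emph{two-sided trace} if it has a non-tangential limit at almost every point of $\psh$; see Definition \ref{def.trace}. Finally, let $\overline{\n P}_p$ be the set of weak-$*$ limits of sequences of solutions of \eqref{eq.poisson} whose data are bounded in $\Cp$.

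\begin{theorem}[The boundary of the Poisson problem]\label{thm.boundary}
Let $\Omega\subset\R^{n+1}$, $n\geq2$, be a bounded open set with $n$-Ahlfors regular boundary which satisfies the corkscrew condition, and let $A$ be a real matrix satisfying \eqref{eq.elliptic}. Let $p\in(1,\infty)$, and suppose that $(\Di_p^L)$ is solvable.
\begin{enumerate}[(i)]
\item\label{it.b1} Every $u\in\n H_p$ has a two-sided trace $\Tr u$, and $\Tr:\n H_p\to L^p(\psh)$ is an isomorphism. It maps the bounded solutions isometrically onto $L^\infty(\psh)$.
\item\label{it.b2} $\n D_p$ consists of those $u\in\n H_p$ whose two boundary values agree a.e.\ on $\Sigma$.
\item\label{it.b3} $\overline{\n P}_p=\n P_p\oplus\n H_p$. Consequently,
\begin{equation}\label{eq.main}
\overline{\n P}_p\,/\,\n P_p\cong L^p(\psh)\cong L^p(\pom)\oplus L^p(\Sigma).
\end{equation}
\item\label{it.b4} For $u\in\n H_p$, the infimum of $\liminf_j\Vert F_j\Vert_{\Cp}$, over all sequences of data whose solutions converge weak-$*$ to $u$, is comparable to $\Vert\Tr u\Vert_{L^p(\psh)}$.
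\end{enumerate}
\end{theorem}

We prove Theorem \ref{thm.boundary} in Section \ref{sec.boundary}. By \ref{it.b1} and \ref{it.b2}, the jump across $\Sigma$ identifies $\n H_p/\n D_p$ with $L^p(\Sigma)$. This gives a geometric answer to the third question which depends neither on $L$ nor on $p$.

\begin{corollary}[When $(\Di_p^L)$ is the whole boundary of $(\operatorname{PD}_p^L)$]\label{cor.equality}
In the setting of Theorem \ref{thm.boundary},
\[
\overline{\n P}_p=\n P_p\oplus\n D_p\qquad\text{if and only if}\qquad\m H^n(\Sigma)=0.
\]
If $\m H^n(\Sigma)>0$, then $\n P_p\oplus\n D_p$ has infinite codimension in $\overline{\n P}_p$.
\end{corollary}

The exterior corkscrew condition and the Harnack chain condition are each incompatible with \eqref{eq.twosided}, so equality holds under either of them. It also holds if $\pom$ is purely unrectifiable, since $\pom$ has a tangent plane at every point of $\Sigma$. It fails for the Laplacian in the connected domain $B(0,2)\setminus\{|x|\leq1,\ x_{n+1}=0\}$, where $(\Di_p^{-\Delta})$ is solvable for some $p$ by \cite{ahmmt}.

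\subsection{Further remarks}

The bound on the data in the definition of $\overline{\n P}_p$ is essential. Every $\varphi\in C_c^\infty(\Omega)$ solves \eqref{eq.poisson} with $F=A\nabla\varphi$, so the unrestricted weak-$*$ closure of $\n P_p$ is all of $\Np$. Also, solvability cannot be dropped from Theorem \ref{thm.boundary}: part \ref{it.b1}, applied to solutions with continuous data, implies $(\Di^L_p)$.

The main content of Theorem \ref{thm.boundary} is the existence of the trace. In Lipschitz and NTA domains, Fatou theorems follow from the boundary Harnack principle \cite{cfms,jk}. Without connectivity, the theory of $(\Di_p^L)$ in \cite{hl,ahmmt,mpt} starts from given boundary data, and does not describe all solutions in $\Np$.

The closest earlier results that we know of concern the Laplacian. Mountford and Port \cite{mport} and Bishop \cite{bishop} characterized the \emph{Poissonian} domains, in which every bounded harmonic function is the harmonic extension of a boundary function. Bishop's criterion is the mutual singularity of the harmonic measures of certain pairs of disjoint subdomains. Tsirelson \cite{tsirelson} showed that three disjoint domains cannot have mutually absolutely continuous harmonic measures on a set of positive measure. Azzam, Mourgoglou, Tolsa and Volberg \cite{amtv} showed that for two domains such a set is essentially rectifiable, and \cite{am} treats two-phase problems for coefficients of vanishing mean oscillation. These results hold for much more general boundaries than ours. Theorem \ref{thm.boundary} reaches conclusions of the same kind for all bounded measurable coefficients, and gives non-tangential limits as well, at the price of Ahlfors regularity and $(\Di^L_p)$.

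Here is the idea. We pair functions $\phi(u)$ with adjoint solutions through Green's identity, as in the classical square function estimates \cite{djk}. This attaches to almost every boundary point a measure on $\R$, similar to a Young measure, which records the values of $u$ that elliptic measure sees there. If only one value is seen almost everywhere, then $u\in\n D_p$. Where two values are seen, they occupy disjoint regions with corkscrews in every blow-up of $\Omega$. Federer's theorem on sets of finite perimeter leaves no room for a third region, and the Federer--Vol'pert theorem then shows that the point is two-sided.

We do not know whether Theorem \ref{thm.boundary} has an analogue for systems, since its proof uses Harnack's inequality. The corkscrew condition and the restriction $n\geq2$ in that theorem are inherited from \cite{mpt}.

\subsection{Outline}

Section \ref{sec.prelim} contains the definitions, the results that we quote, and two lemmas. Theorem \ref{thm.approx} is proved in Section \ref{sec.approx}. Section \ref{sec.trace} studies two-sided traces and involves no equation. Theorem \ref{thm.boundary} is proved in Section \ref{sec.boundary}.

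\section{Preliminaries}\label{sec.prelim}

Throughout, $\Omega\subset\R^{n+1}$ is a bounded open set, not necessarily connected, $m$ is Lebesgue measure, and $\sigma:=\m H^n|_{\pom}$. We assume that $\pom$ is \emph{$n$-Ahlfors regular}: $\sigma(B(\xi,r))\approx r^n$ for $\xi\in\pom$ and $0<r\leq\diam\Omega$. The \emph{corkscrew condition} asks that each set $B(\xi,r)\cap\Omega$, for such $\xi$ and $r$, contain a ball of radius comparable to $r$. It is assumed only where stated.

Sets such as $\{\delta<t\}$ are understood as subsets of $\Omega$. On $\pom$, the words ``a.e.'' and ``density point'' refer to $\sigma$, and $\m M$ is the uncentered Hardy--Littlewood maximal operator. We use two standard facts. If $\mu$ is a finite measure on $\Omega$, then $\mu$ is singular with respect to $\sigma$, so
\begin{equation}\label{eq.zerodensity}
\mu(B(\xi,r)\cap\Omega)=o(r^n)\quad\text{as }r\to0,\qquad\text{for a.e. }\xi\in\pom.
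\end{equation}
If $\xi$ is a density point of $K\subset\pom$, then Ahlfors regularity gives
\begin{equation}\label{eq.densitypoint}
\dist(z,K)=o(|z-\xi|)\qquad\text{as }z\to\xi\text{ in }\pom.
\end{equation}

Fix a decomposition $\m W$ of $\Omega$ into Whitney cubes with $100\diam I\leq\dist(I,\pom)\lesssim\diam I$. For $I\in\m W$, let $x_I$ be its center, $r_I:=\delta(x_I)$, $\xi_I$ a point of $\pom$ nearest to $x_I$, and $\Delta_I:=\pom\cap B(\xi_I,r_I)$. Given $\xi$ and $t$, only boundedly many $I$ satisfy $r_I\approx t$ and $|\xi-\xi_I|\lesssim t$. We write $[f]_E:=(\fint_E|f|^2\,dm)^{1/2}$.

\subsection{Non-tangential maximal functions and Carleson functions}

For $\alpha>0$, $\xi\in\pom$ and $x\in\Omega$, put
\[
\gamma_\alpha(\xi):=\{x\in\Omega:|x-\xi|<(1+\alpha)\delta(x)\},\qquad\m N_\alpha f(\xi):=\sup_{\gamma_\alpha(\xi)}|f|,\qquad Wf(x):=[f]_{B(x,\delta(x)/2)},
\]
with $\sup\varnothing=0$. For $I\in\m W$ and $\xi\in\Delta_I$ we have
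\begin{equation}\label{eq.whitney}
[f]_{4I}\lesssim\inf_IWf,\qquad x_I\in\gamma_1(\xi),\qquad I\subset\gamma_2(\xi).
\end{equation}
The modified non-tangential maximal function of Kenig and Pipher \cite{kp} and the non-tangential upper limit are
\[
\Nt f:=\m N_1(Wf),\qquad f^*:=\lim_{t\to0}\m N_1(\one_{\{\delta<t\}}Wf).
\]
The usual point of density arguments, which need no corkscrews, show that the $L^p$ norms of $\m N_\alpha f$ are comparable for different $\alpha$, and that changing the aperture alters $f^*$ only on a null set. The Carleson and area functionals are
\[
\n CF(\xi):=\sup_{r>0}\frac1{r^n}\int_{B(\xi,r)\cap\Omega}WF\,dm,\qquad\m AF(\xi):=\int_{\gamma_1(\xi)}WF\,\frac{dm}{\delta^n}.
\]

\begin{definition}[The spaces $\Np$ and $\Cp$]
For $p\in(1,\infty]$, $\Np$ and $\Cp$ are the Banach spaces of scalar or vector functions in $L^2_{\loc}(\Omega)$ with finite norms
\[
\Vert u\Vert_{\Np}:=\Vert\Nt u\Vert_{L^p(\sigma)},\qquad\Vert F\Vert_{\Cp}:=\Vert\n CF\Vert_{L^p(\sigma)}.
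\]
We say that $w_j\to u$ \emph{weak-$*$ in $\Np$} if $\int w_jH\,dm\to\int uH\,dm$ for every $H\in{\bf C}_{2,p'}$. When $p=\infty$ we test instead against all $H$ with $WH\in L^1(\Omega)$.
\end{definition}

Our $\Np$ is the space of \cite{hr13,mpt}, which is denoted $\hat{\bf N}_{2,p}$ in \cite{mp}. For $p<\infty$ and under the corkscrew condition, it is the dual of ${\bf C}_{2,p'}$ \cite{hr13,mpt}. On functions supported in a fixed compact subset of $\Omega$, both norms are comparable to the $L^2$ norm. By Fatou's lemma, both are lower semicontinuous under weak convergence in $L^2_{\loc}(\Omega)$.

\subsection{Elliptic PDE preliminaries}

The matrix $A$ is real and measurable, possibly non-symmetric, and for some $\lambda>0$ it satisfies
\begin{equation}\label{eq.elliptic}
A(x)\eta\cdot\eta\geq\lambda|\eta|^2,\qquad|A(x)|\leq\lambda^{-1},\qquad x\in\Omega,\ \eta\in\R^{n+1}.
\end{equation}
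We write $L^*=-\dv A^T\nabla$. We use freely the inequalities of Caccioppoli and Harnack and the De Giorgi--Nash--Moser estimates \cite[Chapter 8]{gt}. In particular, a solution of $Lu=0$ satisfies $|u|\lesssim Wu$, so $\m N_\alpha u\in L^p(\sigma)$ for all $\alpha$ when $u\in\n H_p$.

Ahlfors regularity implies that every boundary point is Wiener regular \cite[Chapter 6]{hkm}. Hence each $g\in C(\pom)$ has an extension $Pg\in C(\overline\Omega)$ with $L(Pg)=0$, and $P\psi-\psi\in W_0^{1,2}(\Omega)$ if $\psi$ is Lipschitz on $\R^{n+1}$. Likewise, $W_0^{1,2}(\Omega)$ solutions with data in $C_c^\infty(\Omega)$ are continuous on $\overline\Omega$ and vanish on $\pom$.

\begin{definition}[The Dirichlet problem]
For $p\in(1,\infty)$, the problem $(\Di_p^L)$ is \emph{solvable} if $\Vert Pg\Vert_{\Np}\lesssim\Vert g\Vert_{L^p(\sigma)}$ for all $g\in C(\pom)$. Then $P$ extends by continuity to $L^p(\sigma)$, and $\n D_p:=P(L^p(\sigma))\subset\n H_p$.
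\end{definition}

\begin{theorem}[{\cite[Theorems 1.2 and 1.8, Lemma 2.5]{mpt}}]\label{thm.mpt}
Under the hypotheses of Theorem \ref{thm.boundary}, the following hold.
\begin{enumerate}[(a)]
\item $C_c^\infty(\Omega)$ is dense in $\Cp$. For $F\in C_c^\infty(\Omega)^{n+1}$, the solution $w\in W_0^{1,2}(\Omega)$ of $Lw=-\dv F$ satisfies $\Vert w\Vert_{\Np}\lesssim\Vert F\Vert_{\Cp}$.
\item For $H\in C_c^\infty(\Omega)$, the solution $v\in W_0^{1,2}(\Omega)$ of $L^*v=H$ satisfies $\Nt(\nabla v)\in L^{p'}(\sigma)$.
\end{enumerate}
\end{theorem}

In this situation the map $F\mapsto w$ extends to a bounded operator $\m G:\Cp\to\Np$, and $\n P_p:=\m G(\Cp)$. By density and Caccioppoli's inequality, $\m GF\in W^{1,2}_{\loc}(\Omega)$ and
\begin{equation}\label{eq.green}
L(\m GF)=-\dv F\ \text{ in }\Omega,\qquad(\m GF)^*=0\ \text{ a.e.},\qquad\text{for every }F\in\Cp.
\end{equation}

\subsection{Useful lemmas}

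The estimates in the first lemma are standard. We include the proofs because we do not assume the corkscrew condition.

\begin{lemma}\label{lm.basic}
Let $f,F\in L^2_{\loc}(\Omega)$.
\begin{enumerate}[(a)]
\item\label{it.strip} For $\xi\in\pom$ and $0<t\leq r$,
\[
\int_{B(\xi,r)\cap\{\delta<t\}}|f|\,dm\lesssim t\int_{B(\xi,4r)}\Nt f\,d\sigma.
\]
In particular, $m(B(\xi,r)\cap\{\delta<t\})\lesssim tr^n$.
\item\label{it.area} $\n CF\lesssim\m M(\m AF)$ and $\m N_\alpha(W(\delta F))\lesssim_\alpha\n CF$ on $\pom$.
\item\label{it.carleson} $\int_\Omega|fF|\,dm\lesssim\int_\Omega Wf\,WF\,dm\lesssim\int_{\pom}\Nt f\,\n CF\,d\sigma$.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof.} By \eqref{eq.whitney}, $\int_I|f|\,dm\lesssim r_I\int_{\Delta_I}\Nt f\,d\sigma$. Summing, and using $\sum_{r_I\leq2t}r_I\one_{\Delta_I}\lesssim t$, gives \ref{it.strip}.

A point $x\in B(\xi,r)\cap\Omega$ lies in $\gamma_1(z)$ for a set of $z\in\pom\cap B(\xi,3r)$ of measure $\gtrsim\delta(x)^n$. So Fubini's theorem gives $\int_{B(\xi,r)\cap\Omega}WF\,dm\lesssim\int_{B(\xi,3r)}\m AF\,d\sigma$. If $x\in\gamma_\alpha(\xi)$, then $B(x,\delta(x)/2)$ meets boundedly many $I$, and each satisfies $r_I[F]_I\lesssim r_I^{-n}\int_IWF\,dm\lesssim_\alpha\n CF(\xi)$. This proves \ref{it.area}.

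The first inequality in \ref{it.carleson} follows from \eqref{eq.whitney}. For the second, fix $t>0$ and cover $\{Wf>t\}$ by the balls $B(\hat x,2\delta(x))$, where $Wf(x)>t$ and $\hat x\in\pom$ is nearest to $x$. Choose disjoint balls $B_k$ among them so that the $5B_k$ still cover. Then $\pom\cap\frac12B_k\subset\{\Nt f>t\}$ and $\int_{5B_k\cap\Omega}WF\,dm\lesssim\int_{\frac12B_k}\n CF\,d\sigma$. Sum in $k$ and integrate in $t$.\hfill$\square$

\medskip

The second lemma writes a function as a divergence by sending its mass to the boundary along segments. The formula is that of Bogovski\u{\i} \cite{bog}, with surface measure in place of a smooth bump function.

\begin{lemma}\label{lm.div}
Let $I\in\m W$.
\begin{enumerate}[(a)]
\item\label{it.d1} There is a vector field $Y_I$ with $\dv Y_I=\one_I$ in $\Omega$ and $|Y_I|\lesssim r_I\log(3r_I/\delta)\,\one_{B(\xi_I,2r_I)}$.
\item\label{it.d2} If a field $Z$ is supported in $I$, then
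\[
\m AZ\lesssim r_I[Z]_I\one_{B(\xi_I,12r_I)}.\qquad\text{Also,}\qquad\m AY_I\lesssim r_I^2\one_{B(\xi_I,12r_I)}.
\]
\item\label{it.d3} For $h\in L^2(I)$ there is a field $\m B_Ih=Z+(\fint_Ih)Y_I$, linear in $h$, such that $\dv\m B_Ih=h\one_I$ in $\Omega$, $Z$ is supported in $I$, and $[Z]_I\lesssim r_I[h]_I$.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof.} A function $\varphi\in C_c^\infty(\Omega)$ vanishes on $\Delta_I$. Therefore
\[
\int_I\varphi\,dm=\int_I\fint_{\Delta_I}\int_0^1\nabla\varphi(z+t(y-z))\cdot(y-z)\,dt\,d\sigma(z)\,dm(y)=-\int_\Omega Y_I\cdot\nabla\varphi\,dm,
\]
where
\[
Y_I(x):=-\int_0^1\fint_{\Delta_I}\one_I\Big(z+\frac{x-z}t\Big)\frac{x-z}{t^{n+2}}\,d\sigma(z)\,dt.
\]
This field vanishes outside the convex set $B(\xi_I,2r_I)$, which contains $I\cup\Delta_I$. The integrand is nonzero only if $|x-z|\leq3tr_I$. This forces $t\geq\delta(x)/(3r_I)$, and it confines $z$ to a set of measure $\lesssim(tr_I)^n$, on which the integrand is at most $3r_It^{-n-1}$. So the average over $\Delta_I$ is $\lesssim r_I/t$, and \ref{it.d1} follows.

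Both $WY_I(x)$ and $WZ(x)$ vanish unless $\delta(x)<4r_I$ and $|x-\xi_I|<4r_I$. If such an $x$ lies in $\gamma_1(\xi)$, then $|\xi-\xi_I|<12r_I$. Moreover, $WY_I\lesssim r_I\log(6r_I/\delta)$ and $WZ\lesssim[Z]_I$ at these points. Since $\int_{\gamma_1(\xi)\cap\{\delta<t\}}\delta^{-n}\,dm\lesssim t$, summing over dyadic values of $t$ gives \ref{it.d2}.

For \ref{it.d3}, take $Z=\one_I\nabla\Psi$, where $\Delta\Psi=h-\fint_Ih$ in $I$ with zero Neumann data. The bound on $Z$ follows from Poincar\'e's inequality.\hfill$\square$

\section{Proof of the Approximation Theorem}\label{sec.approx}

For $\ep>0$, let
\[
\zeta_\ep:=\min\{1,(\delta/\ep-1)_+\},
\]
and let $\m W_\ep$ be the finite family of Whitney cubes that meet $\{\ep\leq\delta\leq2\ep\}$. These cubes cover the support of $\nabla\zeta_\ep$ and satisfy $\ep/2<r_I<5\ep/2$. The theorem rests on the following pointwise estimate.

\begin{proposition}\label{prop.exact}
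Let $u\in W^{1,2}_{\loc}(\Omega)$ and $F\in L^2_{\loc}(\Omega)^{n+1}$ satisfy $Lu=-\dv F$. Define
\[
h:=(A\nabla u-F)\cdot\nabla\zeta_\ep,\qquad G_\ep:=uA\nabla\zeta_\ep+\sum_{I\in\m W_\ep}\m B_Ih.
\]
Then $G_\ep\in L^2(\Omega)^{n+1}$ vanishes outside $\{\delta\leq5\ep\}$, the function $\zeta_\ep u\in W_0^{1,2}(\Omega)$ solves
\begin{equation}\label{eq.exact}
L(\zeta_\ep u)=-\dv(\zeta_\ep F+G_\ep)\qquad\text{in }\Omega,
\end{equation}
and
\begin{equation}\label{eq.pointwise}
\m AG_\ep\lesssim\m N_{12}\big(\one_{\{\delta<3\ep\}}(Wu+W(\delta F))\big)\qquad\text{everywhere on }\pom.
\end{equation}
\end{proposition}

\noindent\emph{Proof.} Since $A\nabla u-F$ is divergence free, $\dv(\zeta_\ep(A\nabla u-F))=h$. Hence
\[
\dv A\nabla(\zeta_\ep u)=\dv(\zeta_\ep F+uA\nabla\zeta_\ep)+h,
\]
which is \eqref{eq.exact} by Lemma \ref{lm.div}\ref{it.d3}. The statements about the support and the integrability of $G_\ep$ follow from the same lemma. For $I\in\m W_\ep$, Caccioppoli's inequality gives
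\[
r_I[uA\nabla\zeta_\ep]_I+r_I^2[h]_I\lesssim[u]_{2I}+r_I[F]_{2I}\lesssim Wu(x_I)+W(\delta F)(x_I).
\]
So Lemma \ref{lm.div} yields
\[
\m AG_\ep\lesssim\sum_{I\in\m W_\ep}\big(Wu(x_I)+W(\delta F)(x_I)\big)\one_{B(\xi_I,12r_I)}.
\]
At a given $\xi\in\pom$ boundedly many terms are nonzero, and each of them has $x_I\in\gamma_{12}(\xi)$ and $\delta(x_I)<3\ep$.\hfill$\square$

\begin{remark}\label{rm.systems}
The only property of $L$ used above is Caccioppoli's inequality. So Proposition \ref{prop.exact} holds for complex systems with bounded coefficients satisfying $\operatorname{Re}\langle A\eta,\eta\rangle\geq\lambda|\eta|^2$ for all matrices $\eta$. For $F=0$ it gives $\Vert\m AG_\ep\Vert_{L^p}\lesssim\Vert\Nt u\Vert_{L^p}$ in the whole range $0<p\leq\infty$. The obvious datum $A\nabla(\zeta_\ep u)$ for the same function $\zeta_\ep u$, which is the type of choice discussed and set aside in \cite{mp}, does not obey such a bound in general.
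\end{remark}

Next we make the data smooth and compactly supported. As no solvability is available, we do this in the norms with $p=\infty$.

\begin{lemma}\label{lm.smooth}
Let $F\in L^2(\Omega)^{n+1}$ satisfy $|F|\leq C_F\log(1/\delta)$ outside a compact subset of $\Omega$, and let $w\in W_0^{1,2}(\Omega)$ solve $Lw=-\dv F$. For each $\eta>0$ there is $F'\in C_c^\infty(\Omega)^{n+1}$, supported within distance $\eta$ of $\supp F$, whose solution $w'\in W_0^{1,2}(\Omega)$ satisfies
\[
\Vert F-F'\Vert_{{\bf C}_{2,\infty}}+\Vert w-w'\Vert_{{\bf N}_{2,\infty}}+\Vert w-w'\Vert_{W^{1,2}(\Omega)}<\eta.
\]
\end{lemma}

\noindent\emph{Proof.} By Lemma \ref{lm.basic}\ref{it.strip}, for small $\tau$ we have $\n C(F\one_{\{\delta<\tau\}})\lesssim C_F\tau\log(1/\tau)$, and $F\one_{\{\delta<\tau\}}\to0$ in $L^q(\Omega)$ for every $q<\infty$. Taking $q>n+1$, the corresponding solutions tend to $0$ in $W^{1,2}(\Omega)$ and in $L^\infty(\Omega)$ \cite[Theorem 8.16]{gt}. We may therefore assume that $F$ is supported in $\{\delta\geq4t\}$ for some $t>0$.

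Let $F'$ run through mollifications of $F$ supported in $\{\delta\geq3t\}$. Then $F'\to F$ in $L^2$, hence in ${\bf C}_{2,\infty}$, and $w'\to w$ in $W_0^{1,2}(\Omega)$. So $W(w-w')\to0$ uniformly on $\{\delta\geq t/2\}$. In $\{\delta<3t\}$, the function $w-w'$ solves the homogeneous equation and has zero boundary values. Local boundedness at the boundary \cite[Theorem 8.25]{gt} shows that it tends to $0$ uniformly on $\{\delta<t\}$.\hfill$\square$

\medskip

\noindent\emph{Proof of Theorem \ref{thm.approx}.}

{\bf Part 1. Construction.} Let $u\in\Np\cap W^{1,2}_{\loc}(\Omega)$, $u\not\equiv0$, satisfy $Lu=-\dv F$ with $F\in\Cp$. Put $\ep_j:=2^{-j}/6$. By \eqref{eq.pointwise}, Lemma \ref{lm.basic}\ref{it.area}, the maximal theorem and a change of aperture,
\begin{equation}\label{eq.Gbound}
\Vert G_{\ep_j}\Vert_{\Cp}\lesssim\big\Vert\m N_1(\one_{\{\delta<3\ep_j\}}Wu)\big\Vert_{L^p(\sigma)}+\Vert F\Vert_{\Cp}.
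\end{equation}
By Lemma \ref{lm.div}, the field $\zeta_{\ep_j}F+G_{\ep_j}$ satisfies the hypothesis of Lemma \ref{lm.smooth}, and by \eqref{eq.exact} its solution is $\zeta_{\ep_j}u$. That lemma gives $F_j\in C_c^\infty(\Omega)^{n+1}$, with solutions $w_j$, such that
\begin{equation}\label{eq.error}
\Vert F_j-\zeta_{\ep_j}F-G_{\ep_j}\Vert_{\Cp}+\Vert w_j-\zeta_{\ep_j}u\Vert_{\Np}\leq2^{-j}\Vert u\Vert_{\Np},\qquad\Vert w_j-\zeta_{\ep_j}u\Vert_{W^{1,2}(\Omega)}\leq2^{-j}.
\end{equation}
If $F=0$, we can arrange that $\supp F_j\subset\{\delta<2^{-j}\}$.

The sequences $F_j$ and $w_j$ are bounded in $\Cp$ and $\Np$, and $w_j\to u$ in $W^{1,2}_{\loc}(\Omega)$. If $H$ is a test function for weak-$*$ convergence, then $uH\in L^1(\Omega)$ by Lemma \ref{lm.basic}\ref{it.carleson}. Dominated convergence gives $\int\zeta_{\ep_j}uH\,dm\to\int uH\,dm$. With \eqref{eq.error}, this shows that $w_j\to u$ weak-$*$, and proves the ``if'' part of \ref{it.a3}.

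{\bf Part 2. Proof of \ref{it.a1} and \ref{it.a2}.} Now take $F=0$. For $p<\infty$, the right-hand side of \eqref{eq.Gbound} tends to $\Vert u^*\Vert_{L^p}$ by dominated convergence. So \ref{it.a1} follows from \eqref{eq.Gbound} and \eqref{eq.error}. Since $w_j-u$ is a solution in $\{\delta>2^{-j}\}$ and tends to $0$ in $L^2_{\loc}$, it tends to $0$ in $C^\alpha_{\loc}$.

Let $p<\infty$. If $u^*=0$ a.e., then
\[
\Vert(1-\zeta_\ep)u\Vert_{\Np}\leq\Vert\m N_1(\one_{\{\delta<4\ep\}}Wu)\Vert_{L^p}\to0,
\]
so $w_j\to u$ in norm. On the other hand, any convex combination $w$ of the $w_j$ vanishes continuously on $\pom$, so $\Vert u-w\Vert_{\Np}\geq\Vert u^*\Vert_{L^p}$. By Mazur's lemma, weak convergence forces $u^*=0$ a.e.

{\bf Part 3. The limits.} Suppose that $w_j\in W^{1,2}_{\loc}(\Omega)$, $Lw_j=-\dv F_j$, the two sequences are bounded in $\Np$ and $\Cp$, and $w_j\to u$ weak-$*$. Both are bounded in $L^2_{\loc}$, so $w_j$ is bounded in $W^{1,2}_{\loc}$ by Caccioppoli's inequality. Along a subsequence, $w_j\to u$ weakly in $W^{1,2}_{\loc}$ and $F_j\to F$ weakly in $L^2_{\loc}$. Then $Lu=-\dv F$, and $F\in\Cp$ by lower semicontinuity. If the supports of the $F_j$ leave every compact set, then $F=0$. This completes the proof of \ref{it.a3}.\hfill$\square$

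\section{Two-sided traces}\label{sec.trace}

The set $\Sigma$ is Borel, and the vector $\nu$ in \eqref{eq.twosided} is unique up to sign. Fix a Borel choice $\nu(\xi)$. For $\xi\in\Sigma$, put
\[
\gamma^\pm_\alpha(\xi):=\{x\in\gamma_\alpha(\xi):\pm(x-\xi)\cdot\nu(\xi)>0\}.
\]
By \eqref{eq.twosided}, if $x\in\gamma_\alpha(\xi)$ is close to $\xi$, then it lies in one of these two halves, and $B(x,\delta(x)/2)$ lies in the same half of a cone with a larger fixed aperture.

\begin{definition}[Two-sided trace]\label{def.trace}
Let $\psh:=(\pom\setminus\Sigma)\sqcup(\Sigma\times\{+,-\})$, with the measure $\sigma$ on each of the three pieces. A continuous function $f$ on $\Omega$ has the \emph{two-sided trace} $g=\Tr f$, a function on $\psh$, if for every $\alpha>0$:
\begin{itemize}
\item $f(x)\to g(\xi)$ as $x\to\xi$ in $\gamma_\alpha(\xi)$, for a.e.\ $\xi\in\pom\setminus\Sigma$;
\item $f(x)\to g(\xi,\pm)$ as $x\to\xi$ in $\gamma^\pm_\alpha(\xi)$, for a.e.\ $\xi\in\Sigma$.
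\end{itemize}
\end{definition}

In the rest of the paper $\Omega$ satisfies the corkscrew condition, so wide cones accumulate at their vertices and the trace is unique. Let $\m T$ be the space of bounded, locally Lipschitz functions $f$ on $\Omega$ such that $\delta|\nabla f|$ is bounded and $\nabla f\in{\bf C}_{2,\infty}$. Traces of functions of this kind were studied in \cite{hr18,ht,mz}. Once two values are allowed on $\Sigma$, their existence follows from the fine properties of BV functions.

\begin{lemma}\label{lm.bv}
Every $f\in\m T$ has a two-sided trace.
\end{lemma}

\noindent\emph{Proof.} Extend $f$ by zero. We have $\nabla f\in L^1(\Omega)$, and $\int|\nabla\zeta_\ep|\,dm\lesssim\sigma(\pom)$ by Lemma \ref{lm.basic}\ref{it.strip}. So $\zeta_\ep f$ is bounded in $W^{1,1}(\R^{n+1})$, and $f\in BV(\R^{n+1})$. By the Federer--Vol'pert theorem \cite[Theorem 3.78]{afp}, one of the following holds at $\m H^n$-almost every point $\xi$:
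\begin{enumerate}[(a)]
\item the functions $f(\xi+r\,\cdot)$ converge in $L^1_{\loc}$ to a constant as $r\to0$;
\item they converge in $L^1_{\loc}$ to a function taking different constant values $f^\pm$ on the half-spaces $\{\pm y\cdot e>0\}$, for some unit vector $e=e(\xi)$.
\end{enumerate}
Moreover, the set where (b) holds is countably rectifiable, with approximate tangent plane $e^\perp$ at almost every point. For any constant $b$ and $0<\eta<1/2$,
\begin{equation}\label{eq.equi}
|f(x)-b|\leq C_f\,\eta+\fint_{B(x,\eta\delta(x))}|f-b|\,dm.
\end{equation}
So $f$ has a limit in every cone at each $\xi\in\pom$ where (a) holds.

Let $R$ be the set of $\xi\in\pom$ where (b) holds. At a.e.\ $\xi\in R$, the blow-ups of $\sigma|_R$ converge weakly to $\m H^n|_{e^\perp}$ and $\pom\setminus R$ has density zero. So the blow-ups of $\sigma$ have the same limit, and lower Ahlfors regularity gives
\[
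\dist(x,\pom)=|(x-\xi)\cdot e|+o(|x-\xi|).
\]
For $\theta\in(0,1)$ and small $r$, each of the connected sets $B(\xi,r)\cap\{\pm(x-\xi)\cdot e>\theta|x-\xi|\}$ misses $\pom$. Hence it lies either in $\Omega$ or in the complement, and which of the two occurs does not depend on $\theta$ or $r$.

If both sets lie in $\Omega$, then $\xi\in\Sigma$ and $\nu(\xi)=\pm e$, and \eqref{eq.equi} shows that $f$ has the limits $f^\pm$ in the two halves of each cone. Otherwise, near $\xi$, all cones lie in one and the same half-space, and \eqref{eq.equi} gives a limit in the full cone.\hfill$\square$

\medskip

We shall apply this to the usual sawtooth cutoffs. For a nonempty compact set $K\subset\pom$ and $\rho>0$, put $\theta(t):=\min\{1,(3-t)_+\}$ and
\[
\Omega_{K,\rho}:=\{x\in\Omega:\dist(x,K)<4\delta(x),\ \delta(x)<\rho\},\qquad\chi_{K,\rho}:=\theta\Big(\frac{\dist(\cdot,K)}{\delta}\Big)\,\theta\Big(\frac{4\delta}\rho\Big).
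\]

\begin{lemma}\label{lm.cutoff}
If $s$ is bounded and locally constant on $\Omega_{K,\rho}$, then $s\chi_{K,\rho}\in\m T$. In every cone, and close enough to its vertex $\xi$, we have $\chi_{K,\rho}=1$ if $\xi$ is a density point of $K$, and $\chi_{K,\rho}=0$ if $\xi\notin K$.
\end{lemma}

\noindent\emph{Proof.} The support of $\chi_{K,\rho}$ in $\Omega$ is contained in the open set $\Omega_{K,\rho}$. So $f:=s\chi_{K,\rho}$ is locally Lipschitz and $|\nabla f|\lesssim1/\delta$. The gradient vanishes except on the cubes $I$ that meet $\{\rho/2\leq\delta\leq3\rho/4\}$ or $\{2\delta\leq\dist(\cdot,K)\leq3\delta\}$. Cubes of the first kind have $r_I\approx\rho$. For those of the second kind, $\dist(z,K)\approx r_I$ for all $z\in\pom\cap B(\xi_I,r_I/2)$. Thus the surface balls $\pom\cap B(\xi_I,r_I/2)$ of all these cubes have bounded overlap. Summing over those contained in $B(\xi,Cr)$,
\[
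\int_{B(\xi,r)\cap\Omega}W(\nabla f)\,dm\lesssim\sum_Ir_I^n\lesssim r^n.
\]
The last assertion follows from \eqref{eq.densitypoint} and the compactness of $K$.\hfill$\square$

\begin{lemma}\label{lm.dense}
The space $\Tr(\m T)$ is dense in $L^p(\psh)$ for $1<p<\infty$.
\end{lemma}

\noindent\emph{Proof.} Taking $s=1$ in Lemma \ref{lm.cutoff}, we obtain the trace that equals $\one_K$ on both sides, for any compact $K\subset\pom$. It remains to produce functions that are odd under the exchange of sides.

For a unit vector $e$ and $\rho>0$, let $\Sigma_{e,\rho}$ be the set of $\xi\in\Sigma$ such that $\nu(\xi)\cdot e>0$ and
\[
\big|\delta(x)-|(x-\xi)\cdot e|\big|\leq\tfrac1{20}|x-\xi|\qquad\text{whenever }|x-\xi|\leq8\rho.
\]
Countably many of these Borel sets cover $\Sigma$. Let $K\subset\Sigma_{e,\rho}$ be compact. For $x\in\Omega_{K,\rho}$, choose $\xi\in K$ with $|x-\xi|<4\delta(x)$, and put $s(x):=\operatorname{sgn}((x-\xi)\cdot e)$. If $\xi'$ is another admissible point, then
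\[
|(x-\xi)\cdot e|\geq\tfrac45\delta(x),\qquad|(\xi'-\xi)\cdot e|\leq\tfrac25\delta(x).
\]
So $s$ is well defined and locally constant, and $s\chi_{K,\rho}\in\m T$. Evaluating at $\xi\pm t\nu(\xi)$ for small $t$, we see that its trace is $\pm1$ at $(\xi,\pm)$ for a.e.\ $\xi\in K$, and $0$ off $K$. By inner regularity, the two families of traces span a dense subspace.\hfill$\square$

\section{The boundary of the Poisson problem}\label{sec.boundary}

In this section we prove Theorem \ref{thm.boundary}. Part 1 solves the two-sided Dirichlet problem. Parts 2 to 5 show that this accounts for all of $\n H_p$, and Part 6 draws the remaining conclusions.

\medskip

\noindent\emph{Proof of Theorem \ref{thm.boundary}.}

{\bf Part 1. Uniqueness and existence for two-sided data.} For $u\in\n H_p$, take $F_j$ and $w_j$ from Theorem \ref{thm.approx}. By lower semicontinuity and Theorem \ref{thm.mpt},
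\begin{equation}\label{eq.apriori}
\Vert u\Vert_{\Np}\leq\liminf_{j\to\infty}\Vert w_j\Vert_{\Np}\lesssim\limsup_{j\to\infty}\Vert F_j\Vert_{\Cp}\lesssim\Vert u^*\Vert_{L^p(\sigma)}.
\end{equation}
Let $\n H_p^\sharp$ be the space of $u\in\n H_p$ that have a two-sided trace. For such $u$ and a.e.\ $\xi$, the number $u^*(\xi)$ is the largest of the one or two values of $|\Tr u|$ over $\xi$. Hence
\begin{equation}\label{eq.iso}
\Vert u\Vert_{\Np}\approx\Vert u^*\Vert_{L^p(\sigma)}\approx\Vert\Tr u\Vert_{L^p(\psh)},\qquad u\in\n H_p^\sharp.
\end{equation}
The space $\n H_p^\sharp$ is closed. Indeed, if $u_k\to u$ in $\n H_p$, then along a subsequence $\m N_\alpha(u-u_k)\to0$ a.e.\ for every $\alpha$, so the limits pass from $u_k$ to $u$. In particular, $\n D_p\subset\n H_p^\sharp$, and $Pg$ has the trace $g$ on both sides.

Given $f\in\m T$, put $u:=f-\m G(A\nabla f)$. By \eqref{eq.green}, $u\in\n H_p$ and $(u-f)^*=0$ a.e. For any constant $b$, Moser's estimate gives
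\[
|u-b|\lesssim W(u-b)\leq W(u-f)+W(f-b).
\]
So, by Lemma \ref{lm.bv}, $u\in\n H_p^\sharp$ and $\Tr u=\Tr f$. The range of $\Tr$ on $\n H_p^\sharp$ is therefore dense by Lemma \ref{lm.dense}, and it is closed by \eqref{eq.iso}. We conclude that
\begin{equation}\label{eq.onto}
\Tr:\n H_p^\sharp\to L^p(\psh)\quad\text{is an isomorphism.}
\end{equation}

{\bf Part 2. Boundary fluxes.} Fix $u\in\n H_p$ and a non-negative $H\in C_c^\infty(\Omega)$. Let $v\in W_0^{1,2}(\Omega)$ solve $L^*v=H$, so that $v$ is non-negative, bounded and continuous. Constants may now depend on $u$ and $H$. We first check that
\begin{equation}\label{eq.V}
V:=\Nt(\nabla v)+\Nt(v/\delta)\in L^{p'}(\sigma).
\end{equation}
The first term is covered by Theorem \ref{thm.mpt}. For the second, Lemma \ref{lm.div}\ref{it.d1} and Lemma \ref{lm.basic}\ref{it.strip}, summed over dyadic strips, give
\[
\int_Iv\,dm=-\int_\Omega Y_I\cdot\nabla v\,dm\lesssim r_I^2\int_{B(\xi_I,8r_I)}\Nt(\nabla v)\,d\sigma.
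\]
Harnack's inequality gives $\sup_Iv\lesssim\fint_Iv$ for all but finitely many $I$. Hence $\Nt(v/\delta)\lesssim1+\m M(\Nt(\nabla v))$, which proves \eqref{eq.V}. Put $U:=(1+\Nt u)V\in L^1(\sigma)$.

Call $\phi\in C^\infty(\R)$ \emph{admissible} if $\phi''$ has compact support, and define
\[
X_\phi:=\phi(u)A^T\nabla v-v\phi'(u)A\nabla u,\qquad q_\phi:=\phi(u)H+v\phi''(u)A\nabla u\cdot\nabla u.
\]
Let $\psi$ be Lipschitz on $\R^{n+1}$. Test the equation for $v$ with $\psi\zeta_\ep\phi(u)$, test the equation for $u$ with $\psi\zeta_\ep v\phi'(u)$, and subtract. The terms containing $\psi\zeta_\ep\phi'(u)A\nabla u\cdot\nabla v$ cancel, and we obtain
\begin{equation}\label{eq.greenid}
\int_\Omega\psi X_\phi\cdot\nabla\zeta_\ep\,dm=\int_\Omega\zeta_\ep\big(\psi q_\phi-X_\phi\cdot\nabla\psi\big)\,dm.
\end{equation}
By Caccioppoli's inequality and \eqref{eq.whitney}, for each $I\in\m W$,
\[
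\int_I|X_\phi|\,dm\lesssim_\phi m(I)\big(1+[u]_{2I}\big)\big([\nabla v]_I+[v/\delta]_I\big)\lesssim r_I\int_{\Delta_I}U\,d\sigma.
\]
Summing over $\m W$ shows that $X_\phi\in L^1(\Omega)$. Also, $X_\phi$ vanishes on $I$ unless $u(I)$ meets $\supp\phi$. Let $E_\ep$ be the set of $\xi\in\pom$ such that $u(x)\in\supp\phi$ for some $x\in\gamma_2(\xi)$ with $\delta(x)<3\ep$. Summing over $\m W_\ep$, we get
\begin{equation}\label{eq.fluxbound}
\Big|\int_\Omega\psi X_\phi\cdot\nabla\zeta_\ep\,dm\Big|\lesssim_\phi\int_{E_\ep}\big(|\psi|+\ep\Vert\nabla\psi\Vert_\infty\big)U\,d\sigma.
\end{equation}

Take $\psi=1$ and an admissible $\phi$ with $\phi''\geq\one_{[-M,M]}$. Then \eqref{eq.greenid}, \eqref{eq.fluxbound} and monotone convergence give $\int_{\{|u|\leq M\}}v|\nabla u|^2\,dm<\infty$ for every $M$. Thus $q_\phi\in L^1(\Omega)$ for all admissible $\phi$, and by \eqref{eq.zerodensity},
\begin{equation}\label{eq.energy}
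\int_{B(\xi,r)\cap\{|u|\leq M\}}v|\nabla u|^2\,dm=o(r^n)\qquad\text{for a.e. }\xi\in\pom\text{ and all }M.
\end{equation}

Now let $\ep\to0$ in \eqref{eq.greenid}. The sets $E_\ep$ decrease to a set $E$. By \eqref{eq.fluxbound}, the limit is a linear functional of $\psi$ bounded by $C_\phi\int_E|\psi|U\,d\sigma$. So there is a unique $k_\phi\in L^1(\sigma)$, depending linearly on $\phi$ and vanishing off $E$, such that
\begin{equation}\label{eq.kphi}
\int_{\pom}\psi k_\phi\,d\sigma=\int_\Omega\big(\psi q_\phi-X_\phi\cdot\nabla\psi\big)\,dm\qquad\text{for all Lipschitz }\psi.
\end{equation}
The vanishing off $E$ means that
\begin{equation}\label{eq.vanish}
k_\phi(\xi)=0\ \text{ for a.e. }\xi\text{ such that }u(x)\notin\supp\phi\text{ for all }x\in\gamma_2(\xi)\text{ near }\xi.
\end{equation}

We record two special cases, with $\id(t):=t$:
\begin{equation}\label{eq.two}
\int_\Omega uH\,dm=\int_{\pom}k_{\id}\,d\sigma,\qquad\int_\Omega(Pg)H\,dm=\int_{\pom}gk_1\,d\sigma\quad\text{for }g\in L^p(\sigma).
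\end{equation}
The first is \eqref{eq.kphi} with $\psi=1$. For Lipschitz $g=\psi$, the second follows from \eqref{eq.kphi}, because $P\psi-\psi\in W_0^{1,2}(\Omega)$ and $L(P\psi)=0$ give $\int(P\psi-\psi)H\,dm=-\int A^T\nabla v\cdot\nabla\psi\,dm$. By $(\Di_p^L)$ it follows that $k_1\in L^{p'}(\sigma)$, and the identity extends to all $g\in L^p(\sigma)$.

{\bf Part 3. The distribution of $u$ at a boundary point.} Let $\psi_{\xi,r}(x):=(1-|x-\xi|/r)_+$. Define signed measures $\mu_{\xi,r}$ on $\R$ by
\[
\int\phi\,d\mu_{\xi,r}:=-\Big(\int_{\pom}\psi_{\xi,r}\,d\sigma\Big)^{-1}\int_\Omega\phi(u)A^T\nabla v\cdot\nabla\psi_{\xi,r}\,dm.
\]
By Lemma \ref{lm.basic}\ref{it.strip}, their total variation is $\lesssim\m MV(\xi)$, which is finite a.e., and
\[
\int_{B(\xi,r)\cap\Omega}v\,dm\lesssim r^{n+2}\m MV(\xi).
\]
Fix $\phi\in C_c^\infty(\R)$ and use \eqref{eq.kphi} with $\psi=\psi_{\xi,r}$, where $r$ is so small that $B(\xi,r)$ misses $\supp H$. For a.e.\ $\xi$, the term containing $q_\phi$ is $o(r^n)$ by \eqref{eq.energy}. By the Cauchy--Schwarz inequality and \eqref{eq.energy},
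\[
\int_\Omega v|\phi'(u)||\nabla u||\nabla\psi_{\xi,r}|\,dm\leq r^{-1}\,o(r^{n/2})\,O(r^{(n+2)/2})=o(r^n).
\]
Lebesgue's differentiation theorem now gives $\int\phi\,d\mu_{\xi,r}\to k_\phi(\xi)$ for a.e.\ $\xi$. Applying this to a countable set of $\phi$ that is dense in $C_0(\R)$, we find that for a.e.\ $\xi$ the measures $\mu_{\xi,r}$ converge weak-$*$ to a finite signed measure $\mu_\xi$. For each $\phi\in C_c^\infty(\R)$ we have $k_\phi(\xi)=\int\phi\,d\mu_\xi$ a.e.

By \eqref{eq.vanish}, applied to countably many $\phi$, the measure $\mu_\xi$ is supported in $[-\m N_2u(\xi),\m N_2u(\xi)]$ for a.e.\ $\xi$. Moreover, if $\chi\in C_c^\infty(\R)$ equals $1$ near $[-M,M]$, then \eqref{eq.vanish} shows that $k_\phi=k_{\chi\phi}$ a.e.\ on $\{\m N_2u\leq M\}$. Therefore
\begin{equation}\label{eq.moments}
k_1(\xi)=\mu_\xi(\R),\qquad k_{\id}(\xi)=\int t\,d\mu_\xi(t)\qquad\text{for a.e. }\xi.
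\end{equation}

Fix a sequence of non-negative functions $H^i\in C_c^\infty(\Omega)$ such that no nonzero continuous function is orthogonal to all of them; one bump in each rational ball of $\Omega$ will do. Denote the corresponding objects by $v^i$, $k^i_\phi$ and $\mu^i_\xi$, and set
\[
S(\xi):=\bigcup_i\supp\mu^i_\xi.
\]

\begin{claim}\label{claim.two}
For a.e.\ $\xi\in\pom$, if $S(\xi)$ contains two different numbers $a_1$ and $a_2$, then $\xi\in\Sigma$, and $u$ tends non-tangentially to $a_1$ from one side of $\xi$ and to $a_2$ from the other.
\end{claim}

We first use the claim, and prove it in Part 5.

{\bf Part 4. Every $u\in\n H_p$ has a trace.} Let $Z(u)$ be the Borel set of $\xi\in\Sigma$ at which $u$ has non-tangential limits from both sides and these limits differ. They are bounded by $\m N_1u(\xi)$. By \eqref{eq.onto}, there is $\tilde u\in\n H_p^\sharp$ whose trace is given by these limits over $Z(u)$ and is $0$ elsewhere. Then $\sigma(Z(u-\tilde u))=0$, and it suffices to show that $u-\tilde u\in\n H_p^\sharp$. So we may assume that $\sigma(Z(u))=0$.

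By Claim \ref{claim.two}, $S(\xi)$ has at most one element for a.e.\ $\xi$. Call it $g(\xi)$, and put $g(\xi):=0$ if $S(\xi)$ is empty. Each $\mu^i_\xi$ is a multiple of the point mass at $g(\xi)$. So \eqref{eq.moments} gives
\[
k^i_{\id}=g\,k^i_1\quad\text{a.e., for every }i,
\]
and $g=0$ a.e.\ where all the $k_1^i$ vanish. In particular $g$ is measurable, and $g\in L^p(\sigma)$ because $|g|\leq\m N_2u$. By \eqref{eq.two}, $\int uH^i\,dm=\int(Pg)H^i\,dm$ for every $i$. Thus $u=Pg\in\n H_p^\sharp$. We have shown that $\n H_p=\n H_p^\sharp$.

{\bf Part 5. Proof of Claim \ref{claim.two}.}

\emph{Step 1: each value in $S(\xi)$ is nearly attained at corkscrew points of all small scales.} Write $v=v^i$ and $\mu_\xi=\mu_\xi^i$, and consider a point $\xi$ where $\mu_\xi$ exists and $\m MV(\xi)<\infty$. Let $J$ be a compact interval whose interior meets $\supp\mu_\xi$. We show that there is $c>0$ such that
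\begin{equation}\label{eq.cork}
\text{for each }r\in(0,c],\text{ some }x\in\overline B(\xi,r)\text{ has }\ \delta(x)\geq cr,\quad v(x)\geq cr,\quad u(x)\in J.
\end{equation}
Some $\phi\in C_c(\R)$ supported in $J$ has $\int\phi\,d\mu_\xi\neq0$. So there is $c_1>0$ such that, for all small $r$,
\[
\int_{B(\xi,r)\cap\{u\in J\}}|\nabla v|\,dm\geq c_1r^{n+1}.
\]
Let $\tau\in(0,1)$. By Lemma \ref{lm.basic}\ref{it.strip}, the set $\{\delta<\tau r\}$ contributes at most $C\tau r^{n+1}\m MV(\xi)$ to this integral. If a cube $I$ meets $B(\xi,r)$ and contains a point where $v<\tau\delta$, then $[\nabla v]_I\lesssim\tau$ by the inequalities of Harnack and Caccioppoli. These cubes together contribute at most $C\tau r^{n+1}$. For $\tau$ small, independently of $r$, there remains a point of $B(\xi,r)\cap\{u\in J\}$ with $\delta\geq\tau r$ and $v\geq\tau^2r$. This proves \eqref{eq.cork}.

Now fix disjoint compact intervals $J_1,J_2$, two functions $v_1,v_2$ among the $v^i$ (possibly equal), and $c>0$. Let $K$ be the set of $\xi\in\pom$ for which \eqref{eq.cork} holds both with $(v_1,J_1)$ and with $(v_2,J_2)$. This set is compact. We shall prove the following.
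\begin{equation}\label{eq.goal}
\begin{gathered}
\text{A.e.\ }\xi\in K\text{ lies in }\Sigma,\text{ and the non-tangential cluster values of }u\text{ at }\xi\\
\text{lie in }J_1\text{ on one side and in }J_2\text{ on the other.}
\end{gathered}
\end{equation}
This implies the claim. Indeed, there are countably many sets $K$ with $c$ and the endpoints of $J_1,J_2$ rational. By Step 1, almost every $\xi$ with $a_1,a_2\in S(\xi)$ belongs to such sets with $J_1\ni a_1$ and $J_2\ni a_2$ arbitrarily short.

\emph{Step 2: at a.e.\ $\xi\in K$, all non-tangential cluster values of $u$ lie in $J_1\cup J_2$.} Let $\xi$ be a density point of $K$ at which $\m N_\alpha u(\xi)<\infty$ for all $\alpha$ and \eqref{eq.energy} holds for $v_1$ and $v_2$. Suppose that $x_k\to\xi$ in some $\gamma_\alpha(\xi)$ and $u(x_k)\to b\notin J_1\cup J_2$. Put
\[
r_k:=|x_k-\xi|,\qquad T_k(x):=(x-\xi)/r_k,\qquad u_k:=u\circ T_k^{-1}.
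\]
After passing to a subsequence, $\dist(\cdot,T_k\pom)\to\dist(\cdot,\Gamma)$ locally uniformly for some closed set $\Gamma\ni0$, and $T_kx_k\to y\notin\Gamma$. By Ahlfors regularity, $\Gamma\cap B(0,R)$ can be covered by $C(R/s)^n$ balls of radius $s$ whenever $s<R$. So $\m H^n|_\Gamma$ is locally finite.

Let $z$ range over a countable dense subset of $\Gamma$, and $s$ over the positive rationals. By \eqref{eq.densitypoint}, there are $\xi_k\in K$ with $T_k\xi_k\to z$. For $\ell=1,2$, let $x_k^\ell$ be the point given by \eqref{eq.cork} for $(v_\ell,J_\ell)$, with center $\xi_k$ and radius $sr_k$. Along a diagonal subsequence, $T_kx_k^\ell$ converges for all $z,s,\ell$ to a point $y^\ell(z,s)$ with
\begin{equation}\label{eq.limitcork}
|y^\ell(z,s)-z|\leq s,\qquad\dist(y^\ell(z,s),\Gamma)\geq cs.
\end{equation}
Let $O_\ell$ be the union of those components of $\R^{n+1}\setminus\Gamma$ that contain some $y^\ell(z,s)$. By \eqref{eq.limitcork}, both $O_1$ and $O_2$ have positive lower Lebesgue density at every point of $\Gamma$.

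Consider a component $O$ containing $y^\ell(z,s)$, and a connected open set $Q\Subset O$ containing that point. For large $k$, the set $T_k^{-1}Q$ stays at distance $\gtrsim_Qr_k$ from $\pom$ and contains $x_k^\ell\in\Omega$. Hence it lies in a cone $\gamma_\beta(\xi)$ with $\beta$ independent of $k$, and there $|u|\leq M:=\m N_\beta u(\xi)$. Harnack's inequality and $v_\ell(x_k^\ell)\geq csr_k$ give $v_\ell\geq c'r_k$ on $T_k^{-1}Q$, with $c'>0$ independent of $k$. By \eqref{eq.energy},
\[
\int_Q|\nabla u_k|^2\,dm=r_k^{1-n}\int_{T_k^{-1}Q}|\nabla u|^2\,dm\leq\frac1{c'r_k^{n}}\int_{B(\xi,C_Qr_k)\cap\{|u|\leq M\}}v_\ell|\nabla u|^2\,dm\longrightarrow0.
\]
By the inequalities of Poincar\'e and Moser, the oscillation of $u_k$ on each compact subset of $O$ tends to $0$. Since $u(x_k^\ell)\in J_\ell$, it follows that $\dist(u_k,J_\ell)\to0$ locally uniformly in $O_\ell$. Consequently $O_1$, $O_2$ and the component $O_3$ of $\R^{n+1}\setminus\Gamma$ that contains $y$ are pairwise disjoint.

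The boundaries of these three open sets lie in $\Gamma$, so they have locally finite perimeter \cite[Proposition 3.62]{afp}. By Federer's theorem \cite[Theorem 3.61]{afp}, each of them has density $0$, $\frac12$ or $1$ at $\m H^n$-almost every point. As $O_3$ and its complement both have positive measure, $O_3$ has nonzero perimeter, so it has density $\frac12$ on a subset of $\Gamma$ of positive $\m H^n$ measure. At almost every point of that subset, $O_1$ and $O_2$ have density at least $\frac12$ as well. This is impossible for three disjoint sets, and Step 2 is proved.

\emph{Step 3: proof of \eqref{eq.goal}.} Choose disjoint compact intervals $J_1',J_2'$ that contain $J_1,J_2$ in their interiors. For $\rho>0$, let $K_\rho$ be the set of $\xi\in K$ such that $u\in J_1'\cup J_2'$ on $\gamma_3(\xi)\cap\{\delta<\rho\}$. These sets are compact, and by Step 2 they increase to almost all of $K$ as $\rho\to0$. The continuous function $u$ maps $\Omega_{K_\rho,\rho}$ into $J_1'\cup J_2'$, so $\one_{\{u\in J_1'\}}$ is locally constant there. By Lemmas \ref{lm.cutoff} and \ref{lm.bv}, the function
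\[
f:=\one_{\{u\in J_1'\}}\,\chi_{K_\rho,\rho}
\]
has a two-sided trace.

If $\xi$ is a density point of $K_\rho$, then $f=\one_{\{u\in J_1'\}}$ near $\xi$ in every cone. By \eqref{eq.cork}, $f$ takes both values $0$ and $1$ at points of $\gamma_{1/c}(\xi)$ arbitrarily close to $\xi$, so it has no limit in that cone. Hence almost every such $\xi$ lies in $\Sigma$, and $f$ tends to $1$ from one side and to $0$ from the other. Together with Step 2, this proves \eqref{eq.goal} and the claim.

{\bf Part 6. Conclusion.} By Part 4 and \eqref{eq.onto}, $\Tr:\n H_p\to L^p(\psh)$ is an isomorphism. Suppose that $u\in\n H_p$ and $\Tr u\leq M$ a.e., and let $\eta>0$. Choose a convex admissible $\phi\geq0$ that vanishes exactly on $(-\infty,M+\eta]$. Then $k_\phi=0$ by \eqref{eq.vanish}, and \eqref{eq.kphi} with $\psi=1$ gives $\int\phi(u)H\,dm\leq0$ for every non-negative $H\in C_c^\infty(\Omega)$. So $u\leq M+\eta$ in $\Omega$. Applying this to $\pm u$ gives $\sup_\Omega|u|\leq\Vert\Tr u\Vert_{L^\infty(\psh)}$, and the reverse inequality is clear. This completes the proof of \ref{it.b1}.

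If the two boundary values of $u\in\n H_p$ agree a.e., they define a function $g\in L^p(\sigma)$, and $u$ has the same trace as $Pg$. So $u=Pg$. The converse was noted in Part 1, and \ref{it.b2} follows.

Let $u\in\overline{\n P}_p$. By Part 3 of the proof of Theorem \ref{thm.approx}, $u\in\Np$ solves $Lu=-\dv F$ for some $F\in\Cp$. Hence $u-\m GF\in\n H_p$. Conversely, if $F\in\Cp$ and $u\in\n H_p$, then $\m GF+u$ is the weak-$*$ limit of $\m G(F+F_j)$, with $F_j$ as in Theorem \ref{thm.approx}. The sum $\n P_p+\n H_p$ is direct by \eqref{eq.green} and \eqref{eq.apriori}. This proves \ref{it.b3}.

Finally, the upper bound in \ref{it.b4} follows from Theorem \ref{thm.approx}\ref{it.a1} and \eqref{eq.iso}. For the lower bound, if $\m GF_j\to u$ weak-$*$, then
\[
\Vert\Tr u\Vert_{L^p(\psh)}\lesssim\Vert u\Vert_{\Np}\leq\liminf_{j\to\infty}\Vert\m GF_j\Vert_{\Np}\lesssim\liminf_{j\to\infty}\Vert F_j\Vert_{\Cp}.
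\]
The proof of Theorem \ref{thm.boundary} is complete.\hfill$\square$

\end{document}
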